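\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Augmentations and MCSs by change of basis]{Augmentations and Morse Complex Sequences by Change of Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a Legendrian knot in standard contact $\R^3$. Henry and Rutherford, building on a surjection constructed by Henry, proved that the equivalence classes of Morse complex sequences for $\Lambda$ correspond bijectively to the homotopy classes of augmentations of its Chekanov--Eliashberg algebra. We give a short proof of the whole correspondence, including Henry's part. Two Morse complex sequences turn out to be equivalent exactly when they differ, up to chain homotopy, by unitriangular changes of basis. A homotopy of augmentations encodes such changes of basis through its values on a matrix of half-disk counts.
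\end{abstract}

\maketitle

\section{Introduction}

A Legendrian knot $\Lambda$ in standard contact $\R^3$ can be studied through holomorphic curves or through generating families. The first approach produces the Chekanov--Eliashberg differential graded algebra \cite{Ch,El} and its augmentations. The second presents the front of $\Lambda$ as the set of critical values of a one-parameter family of functions. The two are closely related: an augmentation exists precisely when a linear at infinity generating family does \cite{ChP,F,FI,FR,Sa}.

A Morse complex sequence, or MCS, retains only the algebra of a generating family, namely its Morse complexes and the handleslides between them. Two MCSs are equivalent when they are connected by certain local moves. These notions originate with Pushkar and were developed by Henry \cite{H}, who used dipped Lagrangian diagrams to construct a surjection from MCS classes to homotopy classes of augmentations. Henry and Rutherford \cite{HR} proved it injective, with an algorithm that carries handleslides across the front one at a time and compares them with counts of disks. Together these papers establish the following.

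\begin{theorem}\label{t:main}
Let $\Lambda\subset\R^3$ be a Legendrian knot with generic front diagram. The equivalence classes of Morse complex sequences for $\Lambda$ are in bijection with the homotopy classes of augmentations of the Chekanov--Eliashberg algebra of $\Lambda$.
\end{theorem}

Pan and Rutherford \cite[Section 5]{PR} later obtained a version that also covers $J^1S^1$, in a framework resting on the cellular computation of contact homology for Legendrian surfaces.

The proof given here needs only the definitions, with the differential in Ng's front description \cite{Ng}. It uses no theorem from \cite{H} or \cite{HR}. We first dispose of the moves, without reference to augmentations: Proposition~\ref{p:iso} identifies equivalence of MCSs with change of basis up to homotopy. All disks are recorded in one matrix $\Delta$ with entries in the algebra. For an augmentation $\e$ the Morse differential is $\e(\Delta)$, and for a homotopy $H$ the change of basis is $I+H(\Delta)$. The three crossing cases of \cite{HR} then reduce to one application of the product rule, and the algorithm at a right cusp is replaced by one explicit chain homotopy. The same computation can be read backwards. This shows that equivalent MCSs give homotopic augmentations, so dipped diagrams are not needed.

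Section~\ref{s:background} states the definitions in matrix form. Section~\ref{s:main} proves Theorem~\ref{t:main} and records two consequences.

\subsection{Acknowledgments}
Several ingredients are borrowed. The A-form, and the idea of reaching it by sweeping handleslides to the right, are from \cite{H}. For fronts whose right cusps all lie at the far right, $\Delta$ is Sivek's half-disk matrix \cite{Si}. The entries of $\e(\Delta)$ and $H(\Delta)$ are the two kinds of half-disk counts in \cite{HR}. The cutting of an ordered word in Lemma~\ref{l:strip} generalizes a step used there at degree $-1$ crossings, and Lemma~\ref{l:cusp}(c) is a closed form of their use of move (13) at right cusps. Describing Morse data by triangular chain maps and homotopies follows \cite{NRSSZ,RS,Sh}. In particular, Definition~\ref{d:iso} is an elementary relative of isomorphism in the Morse complex categories of \cite{NRSSZ,Sh}, and Shende \cite{Sh} observes that MCS moves induce isomorphisms in his category.

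\section{Background}\label{s:background}

Let $D$ be the front diagram of $\Lambda$. It is \textbf{generic} if its singularities are transverse crossings and semicubical cusps with distinct $x$-coordinates. We keep the standing conventions of \cite{H,HR}: coefficients lie in $\Z/2$, gradings lie in $\Z$, and accordingly the rotation number is $0$. Fix a \textbf{Maslov potential} $\mu$, that is, an integer labeling of the strands that is larger by one on the upper strand of each cusp than on the lower.

List the crossings and cusps from left to right as $q_1,\dots,q_n$. The vertical lines through them divide the plane into \textbf{strips} $0,\dots,n$, with $q_r$ between strips $r-1$ and $r$. In each strip, number the strands from top to bottom and use them to index square matrices. In strips $0$ and $n$ these matrices are empty. Matrices act on row vectors, so products are read from left to right, like the front. We write $E_{ij}$ for a matrix unit, and \textbf{triangular} always means strictly upper triangular. A matrix $X$ over $\Z/2$ has \textbf{degree} $m$ if $X_{ij}\ne0$ implies $\mu(j)=\mu(i)+m$.

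When a crossing or cusp is under discussion, $k$ and $k+1$ are the strands that meet there, and we use the following notation.
\begin{itemize}
\item $E=E_{k,k+1}$, $F=E_{k+1,k}$, and $S$ is the matrix of the transposition $(k\ k{+}1)$.
\item $X^\circ$ is $X$ with its $(k,k+1)$ entry replaced by $0$.
\item $[X]$ is $X$ with rows and columns $k,k+1$ deleted.
\item $X\oplus Y$ is $X$ with a $2\times2$ diagonal block $Y$ inserted at $k,k+1$, the other new entries being $0$. As a block, $E$ means $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.
\end{itemize}
We will often use that a product of two triangular matrices has $(k,k+1)$ entry $0$, and that
\begin{equation}\label{e:F}
F^2=0,\qquad FXF=X_{k,k+1}F,\qquad [FX]=[XF]=0 .
\end{equation}

\subsection{Chekanov--Eliashberg Algebra}

The algebra $\A$ is the free unital $\Z/2$-algebra on the crossings and right cusps. A right cusp has degree $1$. A crossing has degree $\mu(k)-\mu(k+1)$, with the strands numbered on its left. The differential $\partial$ satisfies the Leibniz rule. We need it only modulo the two-sided ideal $\J$ generated by the right cusps, where the definition in \cite[Section 2]{Ng} reads as follows.

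An \textbf{admissible disk} is a map of a disk to the plane, taken up to reparametrization, that sends the boundary to $D$. It is an orientation-preserving immersion except at boundary points of these types:
\begin{itemize}
\item one \textbf{initial vertex}, where it covers the left quadrant of a crossing or the inside of a right cusp;
\item \textbf{corners}, where it covers the top or bottom quadrant of a crossing;
\item left cusps, where it covers the inside of the cusp;
\item right cusps, where it covers the outside once and the inside twice.
\end{itemize}
Its monomial is the product of its corners, read counterclockwise from the initial vertex. Modulo $\J$, the element $\partial q$ is the sum of the monomials of the admissible disks with initial vertex $q$, plus $1$ if $q$ is a right cusp.

A \textbf{half-disk} is defined in the same way, but in place of the initial vertex it has a vertical right edge $[i,j]$ joining two strands $i<j$. Let $\Delta_r$ be the triangular matrix over $\A$ whose $(i,j)$ entry is the sum of the monomials of the half-disks with right edge $[i,j]$ on a fixed vertical line in strip $r$.

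\begin{lemma}\label{l:disks}
Put $q=q_r$ and $\Delta=\Delta_{r-1}$. With congruences taken modulo $\J$, we have
\[
\begin{array}{lll}
\text{crossing:}&\Delta_r=S(I+qE)\Delta^\circ(I+qE)S,\quad&\partial q\equiv\Delta_{k,k+1};\\[2pt]
\text{right cusp:}&\Delta_r=[\Delta+\Delta F\Delta],&\partial q\equiv1+\Delta_{k,k+1};\\[2pt]
\text{left cusp:}&\Delta_r=\Delta\oplus E.
\end{array}
\]
\end{lemma}

\begin{proof}
Take a disk with initial vertex $q$, or a half-disk with right edge in strip $r$, and cut it along the vertical line in strip $r-1$. The coordinate $x$ has no local maximum away from the initial vertex or right edge. So there is a single piece to the right of the cut, and the pieces to the left are half-disks. Gluing reverses the cut, and it suffices to list the right-hand pieces. A piece with initial vertex $q$ has left edge $[k,k+1]$, which gives the formulas for $\partial q$. Any other piece is a band whose upper and lower boundaries follow strands, with these exceptions.

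At a crossing, no piece has right edge $[k,k+1]$, and a piece with right edge $[i,k]$ or $[k+1,j]$ may have a corner at $q$. Hence $(\Delta_r)_{ik}=\Delta_{i,k+1}+\Delta_{ik}q$ for $i<k$, and $(\Delta_r)_{k+1,j}=\Delta_{kj}+q\Delta_{k+1,j}$ for $j>k+1$. The remaining entries are those of $S\Delta^\circ S$.

At a right cusp, a piece bounded by strands $i<k$ and $j>k+1$ of strip $r-1$ may fork at the cusp. It then has left edges $[i,k+1]$ and $[k,j]$, and contributes $\Delta_{i,k+1}\Delta_{kj}$.

At a left cusp, the only piece whose right edge has an endpoint on a cusp strand is the inside of the cusp. It contributes the block $E$.
\end{proof}

An \textbf{augmentation} is a unital algebra map $\e:\A\to\Z/2$, supported in degree $0$, with $\e\partial=0$. Given augmentations $\e$ and $\e'$, a \textbf{derivation} is a linear map $H:\A\to\Z/2$, supported in degree $-1$, that satisfies the product rule
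\[
H(xy)=H(x)\e'(y)+\e(x)H(y).
\]
Since $\A$ is free, the values of $H$ on the degree $-1$ crossings can be chosen at will, and they determine $H$. The maps $\e$, $\e'$ and $H$ vanish on $\J$. We call $\e$ and $\e'$ \textbf{homotopic} if $\e+\e'=H\partial$ for some derivation $H$. Both sides of this equation satisfy the product rule, so it is equivalent to
\begin{equation}\label{e:hom}
\e(q)+\e'(q)=H(\partial q)
\end{equation}
for all generators $q$. At a right cusp both sides vanish by degree. Thus \eqref{e:hom} is a condition at crossings only.

\subsection{Morse Complex Sequences}

In a given strip, a \textbf{differential} is a triangular matrix $d$ of degree $-1$ with $d^2=0$. A \textbf{handleslide} is a matrix $h_{ij}=I+E_{ij}$ with $i<j$ and $\mu(i)=\mu(j)$, drawn as a vertical mark from strand $i$ to strand $j$. Let $e_1,e_2,\dots$ be the standard basis. If $d_{k,k+1}=1$, then the quotient complex by the span of $e_k$ and $e_kd$ has basis $\{e_i\}_{i\neq k,k+1}$. Its differential has entries $d_{ij}+d_{i,k+1}d_{kj}$, so it is
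\[
\bar d=[d+dFd].
\]
The definition of an MCS in \cite[Section 2.2]{HR} therefore takes the following form.

\begin{definition}\label{d:mcs}
A \textbf{Morse complex sequence} $\C$ consists of a word of handleslides in each strip, and a differential in each gap between consecutive handleslides, crossings and cusps. The differentials $d$ and $d'$ to the left and right of each of these satisfy:
\begin{itemize}
\item $dh=hd'$ at a handleslide $h$;
\item $d_{k,k+1}=0$ and $d'=SdS$ at a crossing;
\item $d_{k,k+1}=1$ and $d'=\bar d$ at a right cusp;
\item $d'_{k,k+1}=1$ and $d=\bar d'$ at a left cusp.
\end{itemize}
A left cusp is \textbf{simple} if $d'=d\oplus E$. We write $d_r^-$ and $d_r^+$ for the differentials at the left and right ends of strip $r$, and $u_r$ for the product of its word. Primes denote the same data for a second MCS $\C'$.
\end{definition}

Two MCSs are \textbf{equivalent} if they are connected by the moves below and their inverses. Each move changes the differentials only where it takes place. In the numbering of \cite{HR}, type (I) comprises moves (1)--(6), type (II) comprises moves (7)--(12), and type (III) is move (13), reflections included.
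\begin{enumerate}
\item[(I)] Rewrite a word using $h_{ij}h_{ij}=1$, or $h_{ij}h_{jl}=h_{jl}h_{ij}h_{il}$, or $h_{ij}h_{lm}=h_{lm}h_{ij}$ for $j\ne l$ and $i\ne m$.
\item[(II)] Slide a handleslide other than $h_{k,k+1}$ through a crossing, or slide a handleslide with no endpoint on the cusp strands past a cusp. Alternatively, insert or delete $h_{ik}$ or $h_{k+1,j}$ next to a cusp, on the side that contains the cusp strands.
\item[(III)] Given $i<j$ with $\mu(j)=\mu(i)+1$, and a gap with differential $d$, insert the handleslides $h_{lj}$ with $d_{li}=1$ and $h_{il}$ with $d_{jl}=1$. These commute, and their product is $I+dE_{ij}+E_{ij}d$.
\end{enumerate}
One may instead require all left cusps to be simple and forbid insertion and deletion at left cusps. Corollary~\ref{c:simple} shows that this gives the same set of classes.

\begin{definition}
An MCS is in \textbf{A-form} if its left cusps are simple and the word in each strip is either empty or a single $h_{k,k+1}$ preceding a crossing of strands $k$ and $k+1$. Such a crossing has degree $0$ and is called \textbf{marked}.
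\end{definition}

\section{The Main Result}\label{s:main}

We begin with two definitions and two lemmas of linear algebra. In each strip, let $U$ be the group of matrices $I+N$ with $N$ triangular of degree $0$.

\begin{definition}
An \textbf{arrow} $g:d\to d'$ between differentials is an element $g\in U$ with $dg=gd'$. If $K$ is triangular of degree $1$, then $g+dK+Kd'$ is also an arrow $d\to d'$. We call it \textbf{homotopic} to $g$, and denote this relation by $\sim$.
\end{definition}

For example, $u_r$ is an arrow $d_r^-\to d_r^+$. Arrows can be multiplied and inverted, and $\sim$ is an equivalence relation compatible with products. Differentials joined by an arrow have the same $(k,k+1)$ entry, and so do homotopic arrows.

\begin{definition}
At a crossing, $g\in U$ is \textbf{movable} if $g_{k,k+1}=0$. At a cusp, on the side containing the cusp strands, $g\in U$ is \textbf{movable} if $Fg=gF=F$, that is, if row $k$ and column $k+1$ of $g+I$ vanish. A \textbf{matched pair} is a pair
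\[
(g,SgS)\text{ at a crossing},\quad (g,[g])\text{ at a right cusp},\quad ([g],g)\text{ at a left cusp},
\]
with $g$ movable. Its first entry belongs to the strip on the left, and its second to the strip on the right.
\end{definition}

Movable elements form a group, and at a cusp they satisfy $[gg']=[g][g']$. Hence the matched pairs at each $q_r$ form a group.

\begin{lemma}\label{l:strip}
Consider a subword of an MCS within one strip, with product $g:d\to d'$.
\begin{enumerate}
\item[(a)] Moves \textup{(I)} change it to the \textbf{ordered word} of $g$, which lists the $h_{ij}$ with $g_{ij}=1$ in order of decreasing $i$. Hence they change it to any word with product $g$.
\item[(b)] Moves \textup{(I)} and \textup{(III)} change it to any word whose product is an arrow $d\to d'$ homotopic to $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The letters $h_{1j}$ commute with one another. Moving any other letter to the left past them creates only further letters $h_{1l}$, on its right. So the word can be changed to $W\prod_{j\in J}h_{1j}$, where $W$ avoids strand $1$. Then $J=\{j>1:g_{1j}=1\}$, and the product of $W$ agrees with $g$ below the first row. Induct on the number of strands.

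(b) By (a) and additivity in $K$, it suffices to change the product by $dK+Kd'$ when $K=E_{ij}$. Cut the ordered word as $g=\alpha\beta$, where $\alpha$ consists of the letters with first index greater than $i$. Then $\alpha K=K=K\beta$. If $c$ is the differential at the cut, move (III) there changes the product to
\[
\alpha(I+cK+Kc)\beta=g+d\,\alpha K\beta+\alpha K\beta\,d'=g+dK+Kd'.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:cusp}
At a cusp, let $d$ and $d'$ be differentials with $d_{k,k+1}=d'_{k,k+1}=1$. For an arrow $f=I+N:d\to d'$, put $\bar f=[f+dFN+NFd']$.
\begin{enumerate}
\item[(a)] There is a movable $w$ with $[w]=I$, $w^2=I$ and $wdw=\bar d\oplus E$.
\item[(b)] $\bar f$ is an arrow $\bar d\to\bar d'$, and its homotopy class depends only on that of $f$.
\item[(c)] There is a movable arrow $a\sim f$ with $[a]=\bar f$.
\item[(d)] If $f$ is movable, then $\bar f=[f]$. If in addition $d=\bar d\oplus E$ and $d'=\bar d'\oplus E$, then $f=[f]\oplus I$.
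\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{e:F} throughout. Note that $F$ has degree $1$, that $FdF=Fd'F=F$, and that $N_{k,k+1}=0$ by degree.

(a) The matrix $P=dF+Fd$ is an idempotent commuting with $d$, and $\Pi=EF+FE$ is the coordinate projection onto the cusp strands. Set
\[
w=I+P+\Pi=I+d^\circ F+Fd^\circ .
\]
The second expression shows that $w\in U$ is movable, with $[w]=I$ and $w^2=I$. The first gives $wP=\Pi P=\Pi w$. Thus $wdw$ commutes with $\Pi$, and so equals $[wdw]\oplus E$. Let $w'$ be defined in the same way from $d'$. Outside rows $k,k+1$ the matrix $w$ agrees with $I+dF$, and outside columns $k,k+1$ the matrix $w'$ agrees with $I+Fd'$. Therefore
\begin{equation}\label{e:w}
[wXw']=[(I+dF)X(I+Fd')]\quad\text{for all }X.
\end{equation}
Taking $X=d'=d$ gives $[wdw]=\bar d$.

(b) Since $FfF=0$, equation \eqref{e:w} gives $\bar f=[wfw']$. Now $wfw'$ is an arrow $\bar d\oplus E\to\bar d'\oplus E$, and a diagonal block of an arrow or homotopy between direct sums is again an arrow or homotopy.

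(c) The matrix $K=FN+NF$ has degree $1$, and it is triangular because $N_{k,k+1}=0$. It satisfies $FK=KF=0$, $FdK=FN$ and $Kd'F=NF$. So $a=f+dK+Kd'$ has $Fa=Ff+FN=F$ and $aF=fF+NF=F$. Also $[a]=\bar f$, because $[dNF]=[FNd']=0$.

(d) If $f$ is movable then $FN=NF=0$, so $\bar f=[f]$. Moreover $f$ commutes with $F$, so $(dF+Fd)f=f(d'F+Fd')$. Under the additional hypothesis this says $\Pi f=f\Pi$.
\end{proof}

We can now describe equivalence without moves. The moves (II) are exactly the replacements of $a$ just left of $q_r$ by $b$ just right of $q_r$, and their inverses, where $(a,b)$ is the matched pair of a movable handleslide. Every letter in the ordered word of a movable element is movable. So by Lemma~\ref{l:strip}(a), for \emph{any} matched pair $(a,b)$, we may \textbf{trade} a word for $a$ just left of $q_r$ for a word for $b$ just right of $q_r$. The differentials adjacent to $q_r$ then become $a\,d_{r-1}^+a^{-1}$ and $b\,d_r^-b^{-1}$.

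\begin{definition}\label{d:iso}
An \textbf{isomorphism} from $\C$ to $\C'$ consists of a matched pair of arrows
\[
a_r:d_{r-1}^+\to d_{r-1}'^{\,+},\qquad b_r:d_r^-\to d_r'^{\,-}
\]
at each $q_r$, such that $u_ra_{r+1}\sim b_ru_r'$ for $0<r<n$.
\end{definition}

\begin{proposition}\label{p:iso}
Two MCSs are equivalent if and only if they are isomorphic.
\end{proposition}

\begin{proof}
Isomorphisms can be multiplied and inverted, so for the forward direction suppose that one move turns $\C$ into $\C'$. Moves (I) and (III) preserve each $d_r^\pm$ and the homotopy class of each $u_r$, so the identity pairs form an isomorphism. If the move trades $a$ for $b$ at $q_r$, then $u'_{r-1}a=u_{r-1}$ and $u'_r=bu_r$. So $(a,b)$ at $q_r$, with identity pairs elsewhere, is an isomorphism from $\C'$ to $\C$.

Conversely, suppose an isomorphism from $\C$ to $\C'$ is given. Just left of each $q_r$, use Lemma~\ref{l:strip}(a) to insert words for $a_r$ and $a_r^{-1}$, and then trade $a_r^{-1}$ for $b_r^{-1}$. Strip $r$ now has end differentials $d_r'^{\,\pm}$ and product $b_r^{-1}u_ra_{r+1}\sim u_r'$. Lemma~\ref{l:strip}(b), applied in each strip, turns this MCS into $\C'$.
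\end{proof}

The next lemma is due to Henry \cite{H}. It follows quickly from what we have so far.

\begin{lemma}\label{l:Aform}
Every MCS is equivalent to one in A-form. Moreover, there is a bijection $\e\mapsto\C_\e$ from augmentations to A-form MCSs, under which $q$ is marked exactly when $\e(q)=1$, and $d_r^-=\e(\Delta_r)$.
\end{lemma}

\begin{proof}
Treat $q_1,\dots,q_n$ in turn, and let $u$ be the current product in the strip to the left of $q_r$. At a crossing, write $u=(I+u_{k,k+1}E)a$. Then $a$ is movable, and we trade it for $SaS$. At a right cusp, replace $u$ by a movable arrow $a$, using Lemmas~\ref{l:cusp}(c) and~\ref{l:strip}(b), and trade $a$ for $[a]$. At a left cusp, trade $u$ for $u\oplus I$, and then trade $I$ for the matrix $w$ of Lemma~\ref{l:cusp}(a), which makes the cusp simple. The result is in A-form.

A set of degree $0$ crossings is the same as a unital algebra map $\e:\A\to\Z/2$ supported in degree $0$. Mark these crossings, and try to build an A-form MCS from left to right. Definition~\ref{d:mcs} forces each differential. Suppose we have reached $d_{r-1}^-=\e(\Delta_{r-1})$. A mark does not change the $(k,k+1)$ entry. So by Lemma~\ref{l:disks}, the condition on this entry at a crossing or right cusp $q_r$ says precisely that $\e(\partial q_r)=0$. When it holds, or when $q_r$ is a left cusp, the same lemma gives $d_r^-=\e(\Delta_r)$. Thus the construction succeeds exactly when $\e\partial=0$.
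\end{proof}

It remains to compare homotopies of augmentations with isomorphisms of their A-forms. Lemma~\ref{l:key} below does this by applying a derivation to the formulas of Lemma~\ref{l:disks}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Send the homotopy class of $\e$ to the equivalence class of $\C_\e$. This map is well defined and injective by Proposition~\ref{p:iso} and Lemma~\ref{l:key}. It is surjective by Lemma~\ref{l:Aform}.
\end{proof}

\begin{lemma}\label{l:key}
Augmentations $\e$ and $\e'$ are homotopic if and only if $\C=\C_\e$ and $\C'=\C_{\e'}$ are isomorphic.
\end{lemma}

\begin{proof}
For any derivation $H$, set
\[
g_r=I+H(\Delta_r).
\]
Fix $q=q_r$, and abbreviate $\Delta=\Delta_{r-1}$, $u=u_{r-1}$ and $d=d_{r-1}^+$, and likewise $u'$ and $d'$. Assume that $g_{r-1}$ is an arrow $\e(\Delta)\to\e'(\Delta)$. Then $f=u^{-1}g_{r-1}u'$ is an arrow $d\to d'$. We claim the following, where \eqref{e:hom} is regarded as vacuous at cusps.
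\begin{enumerate}
\item[(A)] If \eqref{e:hom} holds at $q$, then $(a,g_r)$ is a matched pair of arrows for some $a\sim f$.
\item[(B)] If $(a,b)$ is a matched pair of arrows with $a\sim f$, then \eqref{e:hom} holds at $q$. Moreover $g_r\sim b$, after a suitable choice of $H(q)$ when $q$ is a crossing of degree $-1$.
\end{enumerate}
Here the arrows have the sources and targets specified in Definition~\ref{d:iso}.

The claims give the lemma by induction on $r$, starting from the empty matrices in strip $0$. If $H$ is a homotopy, then (A) supplies pairs $(a_r,b_r)$ with $b_r=g_r$ and $u_{r-1}a_r\sim g_{r-1}u'_{r-1}$. These form an isomorphism. Conversely, given an isomorphism, we choose the values of $H$ from left to right so that $g_r\sim b_r$. This is legitimate because $g_{r-1}$ and $H(\partial q_r)$ involve only crossings to the left of $q_r$. If $g_{r-1}\sim b_{r-1}$, then $f\sim u^{-1}b_{r-1}u'\sim a_r$. So (B) continues the induction and shows that $H$ satisfies \eqref{e:hom} everywhere.

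We now prove the claims.

\textbf{Crossing.} Here $u=u^{-1}=I+\e(q)E$ and $\e(\Delta^\circ)=\e(\Delta)=udu$, and similarly with primes. Since $uE=E=Eu'$, the product rule gives
\[
H\big((I+qE)\Delta^\circ(I+qE)\big)=uH(\Delta^\circ)u'+H(q)(dE+Ed').
\]
On the other hand, $H(\Delta)=H(\Delta^\circ)+H(\partial q)E$, so
\[
f=I+uH(\Delta^\circ)u'+\big(\e(q)+\e'(q)+H(\partial q)\big)E .
\]
The middle term has $(k,k+1)$ entry $0$. Hence \eqref{e:hom} holds at $q$ exactly when $f$ is movable, and in that case Lemma~\ref{l:disks} gives
\begin{equation}\label{e:cross}
g_r=S\big(f+H(q)(dE+Ed')\big)S.
\end{equation}
Note that $E$ has degree $1$ exactly when $q$ has degree $-1$. For (A), take $a=f+H(q)(dE+Ed')$. For (B), write $f=a+dK+Kd'$ with $K$ triangular of degree $1$. Then $f$ is movable because $a$ is, so \eqref{e:hom} holds. Choose $H(q)=K_{k,k+1}$, which is $0$ unless $q$ has degree $-1$. Now \eqref{e:cross} reads $g_r=S(a+dK^\circ+K^\circ d')S$. Thus the triangular matrix $SK^\circ S$ is a homotopy from $b=SaS$ to $g_r$.

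\textbf{Right cusp.} Here $u=u'=I$, so $f=I+N$ with $N=H(\Delta)$. The product rule gives $g_r=[f+dFN+NFd']=\bar f$. Claim (A) is Lemma~\ref{l:cusp}(b) and (c). For (B), parts (b) and (d) of that lemma give $\bar f\sim\bar a=[a]=b$.

\textbf{Left cusp.} Here $u=u'=I$ and $g_r=f\oplus I$. For (A), take $a=f$. For (B), the cusp is simple in both MCSs, so Lemma~\ref{l:cusp}(d) gives $b=a\oplus I\sim f\oplus I$.
\end{proof}

The bijection is the one considered in \cite{H,HR}, since both are given on A-forms by reading off the marked crossings. The proof also recovers \cite[Proposition 3.17]{H}, so Theorem~\ref{t:main} holds under either convention at left cusps.

\begin{corollary}\label{c:simple}
Every MCS is equivalent to one with simple left cusps. Two equivalent MCSs with simple left cusps are connected by moves that never insert or delete a handleslide at a left cusp.
\end{corollary}

\begin{proof}
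The first statement is contained in Lemma~\ref{l:Aform}. For the second, take an isomorphism between the two MCSs. By Lemma~\ref{l:cusp}(d), its pairs at left cusps have the form $(a,a\oplus I)$. The trades made there in the proof of Proposition~\ref{p:iso} therefore only slide handleslides past the cusp, which keeps it simple.
\end{proof}

Finally, the number of homotopy classes of augmentations is unchanged by Legendrian isotopy \cite[Proposition 4.5]{H}. As in \cite{HR}, Theorem~\ref{t:main} therefore has the following consequence.

\begin{corollary}
Generic fronts of Legendrian isotopic knots carry the same number of MCS equivalence classes.
\end{corollary}

\end{document}
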